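\documentclass{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title[Exact energy decay rates for a Timoshenko system]{Exact energy decay rates for a Timoshenko system with one fractional boundary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the energy decay of smooth solutions of a Timoshenko system with a single boundary damping of fractional order $\alpha$, for all coefficients and at all times. The worst-case energy is bounded above and below by one explicit expression, built from the gaps between the two frequency branches of the hinged beam. The Caputo derivative without exponential weight is included. For different wave speeds, Akil, Chitour, Ghader and Wehbe stated the rate $t^{-2/(5-\alpha)}$ for almost every ratio of the speeds. We show that this rate can never be improved, and that it is exact for all rational coefficients and on a set of ratios of Hausdorff dimension one. However, it fails for almost every ratio, and the loss is given by an integral test. We also classify the quadratic ratios, for which the rates $t^{-2/(9-\alpha)}$ and $t^{-2/(13-\alpha)}$ occur, and we compute the dimension of the set of ratios with a prescribed decay exponent.\\[0.1in]
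\noindent Keywords. Timoshenko system, fractional boundary damping, optimal decay rate, spectral analysis, Diophantine approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Timoshenko system
\begin{equation}\label{sys}
\begin{array}{ll}
\rho_1u_{tt}-k_1(u_x+y)_x=0,&(x,t)\in(0,1)\times\R_+,\\[3pt]
\rho_2y_{tt}-k_2y_{xx}+k_1(u_x+y)=0,&(x,t)\in(0,1)\times\R_+,
\end{array}
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
u(0,t)=y_x(0,t)=y_x(1,t)=0,\qquad k_1(u_x+y)(1,t)+\gamma\,\partial_t^{\alpha,\eta}u(1,t)=0,
\end{equation}
and with $u,u_t,y,y_t$ prescribed at $t=0$. The constants $\rho_1,\rho_2,k_1,k_2,\gamma$ are positive, $0<\alpha<1$, $\eta\ge0$, and
\[
\partial_t^{\alpha,\eta}h(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}e^{-\eta(t-s)}h'(s)\,ds
\]
is the Caputo derivative with exponential weight. The unknowns are the deflection $u$ of a beam and the rotation $y$ of its cross sections. The damper acts on the shear force, so it reaches $y$ only through the coupling. We denote the two wave speeds, their ratio and the coupling strength by
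\[
c_1=\sqrt{\frac{k_1}{\rho_1}},\qquad c_2=\sqrt{\frac{k_2}{\rho_2}},\qquad \xi=\frac{c_1}{c_2},\qquad \beta=\frac{k_1}{\pi^2k_2}.
\]

We first recall earlier work. Bassam, Mercier, Nicaise and Wehbe in \cite{BMNW} studied a Timoshenko beam with one viscous boundary damper, and obtained exponential or polynomial decay according to whether the speeds are equal or not; see also Mercier and R\'egnier \cite{MR}. Mbodje in \cite{Mb} treated a string with a fractional boundary damper by means of an auxiliary diffusion equation. Stahn in \cite{St} considered the wave equation with more general boundary memory kernels.

System \eqref{sys}--\eqref{bc} was studied by Akil, Chitour, Ghader and Wehbe in \cite{ACGW}. They proved strong stability under a non-resonance condition $(\mathrm A_1)$, recalled below. For $\eta>0$ and $\xi=1$, they found the optimal energy decay rate of smooth solutions, namely $t^{-2/(1-\alpha)}$ if $\sqrt\beta$ is not an integer and $t^{-2/(5-\alpha)}$ otherwise \cite[Theorem 2.18]{ACGW}. For $\eta>0$ and almost every $\xi\neq1$, they stated the upper bound $t^{-2/(5-\alpha)}$ \cite[Theorem 2.19]{ACGW}. To our knowledge these are the best results available for this system. Akil, Ghader and Wehbe in \cite{AGW} gave similar statements for two strings coupled by velocities, including upper bounds for rational ratios. Aichi and Benaissa in \cite{AB} recently treated coupled degenerate strings.

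The influence of arithmetic on decay rates is known in several other models \cite{LR,CPSST,ASVW}. In particular, Arora, Schwenninger, Vukusic and Waurick in \cite{ASVW} considered two transport equations. They obtained a rate with a logarithmic loss for almost every ratio of the speeds, and arbitrarily slow rates for special ratios. They also showed that, in their model, the resolvent almost never grows in the regular way needed to get sharp rates from the abstract theorems of \cite{BT,RSS}.

In this paper we find the decay law of \eqref{sys}--\eqref{bc} with no condition on the coefficients. Let $\E(t)$ be the supremum of the energy at time $t$ over smooth initial data of norm one. Let $g_n$ be the distance from the $n$-th frequency of the second branch of the hinged beam to the first branch; it is given explicitly by \eqref{f} and \eqref{g}. Our main result, Theorem \ref{main}, states that $\E(t)$ is bounded above and below, up to constants and a constant rescaling of time, by
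\[
\sup_{n\ge0}\frac{e^{-t\sigma_n}}{(1+n)^2},\qquad\text{where}\quad
\sigma_n=\begin{cases}(1+n)^{\alpha-1}g_n^2,&\xi=1,\\ (1+n)^{\alpha-3}g_n^2,&\xi\ne1.\end{cases}
\]
When $\eta=0$, the term $(1+t)^{\alpha-2}$ has to be added. Under $(\mathrm A_1)$, we deduce that $\E(t)$ is exactly of order $t^{-\tau}$, with
\[
\tau=\begin{cases}
2/(1-\alpha),&\text{if }\xi=1,\ \sqrt\beta\notin\N\text{ and }\eta>0,\\
2-\alpha,&\text{if }\xi=1,\ \sqrt\beta\notin\N\text{ and }\eta=0,\\
2/(5-\alpha),&\text{if }\xi=1\text{ and }\sqrt\beta\in\N,\\
2/(5-\alpha),&\text{if }\xi\ne1\text{ is rational, or quadratic and not resonant},\\
2/(9-\alpha),&\text{if }\xi\text{ is quadratic and resonant, and }\xi\ne\sqrt2\pm1,\\
2/(13-\alpha),&\text{if }\xi=\sqrt2\pm1\text{ is resonant}.
\end{cases}
\]
Here resonance means that the Pell-type equation \eqref{pell} is solvable. For almost every $\xi$ we prove that
\[
\E(t)=O\Big(t^{-\frac2{5-\alpha}}(\log t)^{a}\Big)\quad\text{if and only if}\quad a>\frac4{5-\alpha}.
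\]
Thus Theorem 2.19 of \cite{ACGW} does not hold as stated (see Remark \ref{gap}), and Theorem \ref{metric} is its sharp replacement. For an individual ratio that is neither rational nor quadratic, the decay law remains valid, but evaluating $g_n$ is a purely Diophantine problem that we do not address.

The paper has two parts. Section \ref{S2} is devoted to the decay law. We compute the resolvent in Subsection \ref{S21}, study the imaginary axis in Subsection \ref{S22}, locate the large eigenvalues in Subsection \ref{S23}, and expand the solution along them in Subsection \ref{S24}. This expansion requires no regularity of the resolvent growth. Section \ref{S3} derives the rates for equal speeds, for rational and quadratic ratios, and for generic ratios.

We write $\N=\{0,1,2,\dots\}$. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the coefficients of the system.

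\section{Energy decay of the Timoshenko system for arbitrary coefficients}\label{S2}

\subsection{Augmented model and well-posedness}\label{S21}
We use the diffusive representation of \cite{Mb}. Put
$\mu(\theta)=\sqrt{\gamma\sin(\alpha\pi)/\pi}\,|\theta|^{\alpha-1/2}$ for $\theta\in\R$. Since $\int_\R\mu^2e^{-\theta^2t}d\theta=\gamma t^{-\alpha}/\Gamma(1-\alpha)$, the solution of
\[
\omega_t=-(\theta^2+\eta)\omega+u_t(1,t)\mu,\qquad \omega(\cdot,0)=0,
\]
satisfies $\int_\R\mu\omega\,d\theta=\gamma\partial_t^{\alpha,\eta}u(1,t)$. For $\lambda\notin(-\infty,-\eta]$, we set
\[
\mu_\lambda=\frac{\mu}{\lambda+\eta+\theta^2},\qquad K(\lambda)=\int_\R\mu\,\mu_\lambda\,d\theta=\gamma(\lambda+\eta)^{\alpha-1}.
\]
By scaling,
\begin{equation}\label{mu}
\|\mu_\lambda\|_{L^2(\R)}^2\asymp|\lambda+\eta|^{\alpha-2}\qquad\text{for }|\arg(\lambda+\eta)|\le3\pi/4.
\end{equation}

The state of the beam is $X=(p,v,q,z)=(u_x+y,u_t,y_x,y_t)$. It belongs to $H=L^2(0,1)^4$, with
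\[
\|X\|^2=\int_0^1|X(x)|^2dx,\qquad |X|^2=k_1|p|^2+\rho_1|v|^2+k_2|q|^2+\rho_2|z|^2.
\]
Let $c_0=\sqrt{k_1/\rho_2}=\pi c_2\sqrt\beta$, and define
\[
LX=(v'+z,\ c_1^2p',\ z',\ c_2^2q'-c_0^2p),\qquad D(L)=\{X\in H^1(0,1)^4:\ v(0)=q(0)=q(1)=0\}.
\]
With the traces $VX=v(1)$ and $SX=k_1p(1)$, integration by parts gives
\begin{equation}\label{green}
\langle LX,Y\rangle+\langle X,LY\rangle=SX\,\overline{VY}+VX\,\overline{SY},\qquad X,Y\in D(L).
\end{equation}
System \eqref{sys}--\eqref{bc} becomes $U_t=\A U$ for $U=(X,\omega)\in\mathcal H=H\times L^2(\R)$, where
\begin{gather*}
\A U=\big(LX,\ -(\theta^2+\eta)\omega+(VX)\mu\big),\\
D(\A)=\Big\{U\in D(L)\times L^2(\R):\ \theta\omega\in L^2(\R),\ \A U\in\mathcal H,\ SX+\int_\R\mu\omega\,d\theta=0\Big\}.
\end{gather*}
From \eqref{green}, we get
\begin{equation}\label{diss}
\Re\langle\A U,U\rangle=-\int_\R(\theta^2+\eta)|\omega|^2d\theta.
\end{equation}

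\begin{rk}
The energy $E(t)=\frac12\|U(t)\|^2$ is the one used in \cite{ACGW}, where $y$ is normalized to have mean zero. The equations do not preserve this mean. The normalization must therefore be understood modulo multiples of the rigid rotation $(u,y)=(x,-1)$, which is a stationary solution of zero energy. The variables $p,q$ remove these rotations.
\end{rk}

\begin{prop}\label{gen}
The operator $\A$ generates a $C_0$-semigroup of contractions on $\mathcal H$.
\end{prop}

We deduce this from a formula for the resolvent, on which the whole paper rests. Let $L_0$ be the restriction of $L$ to $\ker V$, which describes the hinged beam. Put $\varsigma=1$ if $\xi\ge1$ and $\varsigma=-1$ if $\xi<1$. For $n\in\N$, let
\begin{equation}\label{f}
\begin{aligned}
f_1(n)&=\tfrac12\Big(\sqrt{(\xi+1)^2n^2+\beta}+\varsigma\sqrt{(\xi-1)^2n^2+\beta}\Big),\\
f_2(n)&=\tfrac12\Big(\sqrt{(\xi+1)^2n^2+\beta}-\varsigma\sqrt{(\xi-1)^2n^2+\beta}\Big),
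\end{aligned}
\end{equation}
and $\nu_{j,n}=\pi c_2f_j(n)$. Both $f_j$ are strictly increasing, $f_1(n)\ne f_2(n)$, and $\pm f_1(n),\pm f_2(n)$ are the roots of
\begin{equation}\label{quartic}
f^4-\big((1+\xi^2)n^2+\beta\big)f^2+\xi^2n^4=0.
\end{equation}

\begin{lem}\label{hinged}
The operator $L_0$ is skew-adjoint. It has an orthogonal basis of eigenvectors $X$ with $SX\ne0$. Its eigenvalues, listed with multiplicity, are the nonzero numbers among $\pm i\nu_{j,n}$, for $j=1,2$ and $n\in\N$.
\end{lem}

\begin{proof}
We have $D(L_0)=H^1\times H^1_0\times H^1_0\times H^1$. Expanding $p,z$ in the functions $\cos n\pi x$ and $v,q$ in the functions $\sin n\pi x$ turns $L_0$ into an orthogonal sum of skew-adjoint matrices. The eigenvalue problem in the $n$-th block is
\[
\lambda\hat p=n\pi\hat v+\hat z,\quad \lambda\hat v=-c_1^2n\pi\hat p,\quad\lambda\hat q=-n\pi\hat z,\quad\lambda\hat z=c_2^2n\pi\hat q-c_0^2\hat p,
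\]
where $\hat v,\hat q$ are absent if $n=0$. With $\lambda=i\pi c_2f$, the characteristic equation is \eqref{quartic} for $n\ge1$, and $f^2=\beta$ for $n=0$. In particular $\lambda\neq0$, so $\hat p=0$ would force $\hat v=\hat z=\hat q=0$.
\end{proof}

Let $R_0(\lambda)=(\lambda-L_0)^{-1}$ and $\Phi_0=(0,x,0,-1)$, so that $L\Phi_0=0$. For $\lambda\in\rho(L_0)$, the function
$\Phi(\lambda)=\Phi_0-\lambda R_0(\lambda)\Phi_0$
is the unique element of $D(L)$ with $L\Phi=\lambda\Phi$ and $V\Phi=1$. By uniqueness, $\Phi(-\bar\lambda)$ is obtained from $\overline{\Phi(\lambda)}$ by changing the signs of $p$ and $q$. Put $Z(\lambda)=S\Phi(\lambda)$. Then $Z$ is meromorphic, $Z(0)=0$, and \eqref{green} gives
\begin{equation}\label{ReZ}
\Re Z(\lambda)=\Re\lambda\,\|\Phi(\lambda)\|^2.
\end{equation}

\begin{lem}\label{reslem}
Let $\lambda\in\rho(L_0)\setminus(-\infty,-\eta]$, and set
\[
\phi_\lambda=(\Phi(\lambda),\mu_\lambda),\qquad\psi_\lambda=(\Phi(-\bar\lambda),-\mu_{\bar\lambda}).
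\]
If $Z(\lambda)+K(\lambda)=0$, then $\lambda$ is an eigenvalue of $\A$. Otherwise $\lambda\in\rho(\A)$, and for $G=(G_1,G_2)\in\mathcal H$,
\begin{equation}\label{res}
R(\lambda)G:=(\lambda-\A)^{-1}G=\Big(R_0(\lambda)G_1,\ \frac{G_2}{\lambda+\eta+\theta^2}\Big)+\frac{\langle G,\psi_\lambda\rangle}{Z(\lambda)+K(\lambda)}\,\phi_\lambda.
\end{equation}
\end{lem}

\begin{proof}
Leave aside the last condition in the definition of $D(\A)$. The solutions of $(\lambda-\A)U=G$ are then the first term on the right of \eqref{res} plus $c\,\phi_\lambda$, with $c\in\mathbb C$. Taking $X=R_0(\lambda)G_1$ and $Y=\Phi(-\bar\lambda)$ in \eqref{green} gives $SR_0(\lambda)G_1=-\langle G_1,\Phi(-\bar\lambda)\rangle$. Hence the remaining condition reads $c\,(Z+K)=\langle G,\psi_\lambda\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
The operator is dissipative by \eqref{diss}. For $\Re\lambda>0$ we have $\Re(Z+K)>0$ by \eqref{ReZ}, so $\lambda\in\rho(\A)$. The Lumer--Phillips theorem applies.
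\end{proof}

The smooth initial data of \eqref{sys}--\eqref{bc} form the space $\D=\{(X_0,\omega_0)\in D(\A):\omega_0=0\}$, which is complete for the graph norm and contains $C_c^\infty(0,1)^4\times\{0\}$. The quantity to be estimated is
\[
\E(t)=\sup\Big\{\tfrac12\|e^{t\A}U_0\|^2:\ U_0\in\D,\ \|U_0\|_{D(\A)}\le1\Big\}.
\]

\subsection{Spectrum on the imaginary axis}\label{S22}
For $n\in\N$, we define
\begin{equation}\label{g}
g_n=\min_{m\in\N}|f_2(n)-f_1(m)|,\qquad
\sigma_n=\begin{cases}(1+n)^{\alpha-1}g_n^2,&\xi=1,\\ (1+n)^{\alpha-3}g_n^2,&\xi\ne1.\end{cases}
\end{equation}
The sequence $(g_n)$ is bounded. In our notation, the non-resonance condition of \cite{ACGW} is
\begin{equation}\tag{$\mathrm A_1$}\label{A1}
P(m,n):=(n^2-\xi^2m^2)(\xi^2n^2-m^2)-\beta(1+\xi^2)(m^2+n^2)\ne0\quad\text{on }\N^2\setminus\{(0,0)\}.
\end{equation}

\begin{prop}\label{axis}
Condition \eqref{A1} holds if and only if $g_n>0$ for all $n\in\N$. In that case $i\R\setminus\{-\eta\}\subset\rho(\A)$. Otherwise some nonzero $U_0\in\D$ gives a solution of constant energy.
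\end{prop}

\begin{proof}
Subtracting \eqref{quartic} from the same polynomial with $m$ in place of $n$, we obtain
\[
\prod_{j=1}^2\big(f_i(n)^2-f_j(m)^2\big)=(n^2-m^2)\big((1+\xi^2)f_i(n)^2-\xi^2(m^2+n^2)\big).
\]
We multiply over $i=1,2$ and insert the sum and product of the $f_i(n)^2$, read off from \eqref{quartic}. This gives
\begin{equation}\label{resultant}
\prod_{i,j=1}^2\big(f_i(n)^2-f_j(m)^2\big)=\xi^2(n^2-m^2)^2P(m,n).
\end{equation}
For $m\ne n$, the factors with $i=j$ are nonzero. Moreover $P(n,n)<0$ for $n\ge1$, and $f_1(n)\ne f_2(n)$. Hence \eqref{A1} means that all $g_n$ are positive, that is, that all eigenvalues of $L_0$ are simple.

Assume this, and let $\lambda\in i\R\setminus\{-\eta\}$. If $\lambda\in\rho(L_0)$, then $\Re(Z+K)=\Re K>0$, so $\lambda\in\rho(\A)$. If $\lambda\in\sigma(L_0)$, then \eqref{res} is meromorphic near $\lambda$, so $\lambda$ is either in $\rho(\A)$ or an eigenvalue of $\A$. By \eqref{diss}, an eigenvector $(X,\omega)$ has $\omega=0$, and therefore $VX=SX=0$. This contradicts Lemma \ref{hinged}.

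Finally, a double eigenvalue of $L_0$ has an eigenvector $X$ with $SX=0$. Then $U_0=(X,0)\in\D$ is an eigenvector of $\A$ with an imaginary eigenvalue.
\end{proof}

\subsection{Asymptotic behavior of the eigenvalues}\label{S23}
The spectrum of $\A$ is symmetric about the real axis. We fix a large $s_0$ and let $\Lambda$ be the part of $\sigma(\A)$ in the half-strip $|\Re\lambda|\le1$, $\Im\lambda\ge s_0$. The estimates below hold however small the gaps $g_n$ may be.

\begin{prop}\label{eig}
Assume \eqref{A1}.
\begin{enumerate}
\item[1.] The set $\Lambda$ is infinite, with a bounded number of points in each horizontal strip of height one. Along $\Lambda$, we have $\Re\lambda<0$ and $\Re\lambda\to0$.
\item[2.] Each $\lambda\in\Lambda$ is a zero of $Z+K$, and $|(Z+K)'(\lambda)|\asymp\|\Phi(\lambda)\|^2\gtrsim1$.
\item[3.] For each $\lambda\in\Lambda$ there is $n\in\N$ with $1+n\asymp|\lambda|$ and $-\Re\lambda\gtrsim\sigma_n$. For each $n\in\N$ there is $\lambda\in\Lambda$ with $|\lambda|\asymp1+n$ and $-\Re\lambda\lesssim\sigma_n$.
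\item[4.] For every $\delta\in(0,1]$, $R(-\delta+is)$ is bounded as $s\to+\infty$. Moreover, $R$ is uniformly bounded on a sequence of segments $[-1,1]+is_k$ with $s_k\to+\infty$.
\end{enumerate}
\end{prop}

For the proof, we first compute $\Phi$ and $Z$. Throughout this subsection $|\Re\lambda|\le2$ and $\Im\lambda$ is large. The equation
\begin{equation}\label{disp}
(\lambda^2-c_1^2r^2)(\lambda^2-c_2^2r^2)+c_0^2\lambda^2=0
\end{equation}
has four roots $\pm r_1,\pm r_2$, with $r_j/\lambda$ holomorphic at infinity. If $\xi\ne1$, the implicit function theorem gives $r_j=\lambda/c_j+O(\lambda^{-1})$. If $\xi=1$, then
\[
r_{1,2}=\frac\lambda{c_1}\sqrt{1\mp\frac{ic_0}\lambda}=\frac\lambda{c_1}\mp\frac{i\pi\sqrt\beta}2+O(\lambda^{-1}).
\]
In both cases $r_j'\to1/c_j$. For $\lambda=i\nu_{j,n}$, the number $in\pi$ solves \eqref{disp}, and the expansions show that it equals $r_j$ when $n$ is large. Consequently
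\begin{equation}\label{sinh}
|\sinh r_j(\lambda)|\asymp\dist\big(\lambda,\{i\nu_{j,n}:n\in\N\}\big).
\end{equation}
We set $b=\rho_1c_1$ and
\[
h_j=\lambda^2-c_1^2r_j^2,\qquad a_1=\frac{h_2}{h_2-h_1},\qquad a_2=\frac{h_1}{h_1-h_2},\qquad b_j=\frac{\rho_1\lambda a_j}{r_j},\qquad M_j=\frac{|b_j|}{|\sinh r_j|^2}.
\]
If $\xi=1$, then $h_{1,2}=\pm ic_0\lambda$ and $a_1=a_2=\frac12$. If $\xi\ne1$, then $|h_2|\asymp|\lambda|^2$, and $|h_1|\asymp1$ by \eqref{disp}. Hence
\begin{equation}\label{b}
\begin{array}{ll}
b_1,b_2=b/2+O(\lambda^{-1}),&\text{if }\xi=1,\\[3pt]
b_1=b+O(\lambda^{-2}),\quad|b_2|\asymp|\lambda|^{-2},&\text{if }\xi\ne1.
\end{array}
\end{equation}

\begin{lem}\label{Phi}
For such $\lambda$ outside $\sigma(L_0)$, we have
\begin{equation}\label{Z}
Z=b_1\coth r_1+b_2\coth r_2,
\end{equation}
and, uniformly in $x\in[0,1]$,
\begin{equation}\label{norm}
|\Phi(\lambda)(x)|^2\asymp M_1+M_2\gtrsim1.
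\end{equation}
Each component of $\Phi(\lambda)/\|\Phi(\lambda)\|$ is a combination of $e^{\pm r_1x}$ and $e^{\pm r_2x}$ with bounded coefficients.
\end{lem}

\begin{proof}
Using \eqref{disp}, $a_1+a_2=1$ and $a_1h_1+a_2h_2=0$, one checks that
\[
\Phi(\lambda)=\sum_{j=1}^2\frac{a_j}{\sinh r_j}\Big(\frac\lambda{c_1^2r_j}\cosh r_jx,\ \ \sinh r_jx,\ \ \frac{h_j}{c_1^2\lambda}\sinh r_jx,\ \ \frac{h_j}{c_1^2r_j}\cosh r_jx\Big).
\]
This gives \eqref{Z}. The coefficients in the $j$-th term are $O(M_j^{1/2})$, so only \eqref{norm} remains to be proved. Write $\Phi(\lambda)=(p,v,q,z)$. Then
\[
(p(0),z(0))=\sum_{j=1}^2\frac{a_j\,(\lambda,h_j)}{c_1^2r_j\sinh r_j}.
\]
The two summands have lengths $\asymp M_j^{1/2}$. Their complex directions converge to those of $(1,0)$ and $(0,1)$ if $\xi\ne1$, and are those of $(1,\pm ic_0)$ if $\xi=1$. Thus \eqref{norm} holds at $x=0$. Finally, $L\Phi=\lambda\Phi$ implies
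\[
\frac d{dx}|\Phi|^2=4\Re\lambda\,\Re(\rho_1v\bar p+\rho_2z\bar q)+2\Re(k_1p\bar q-\rho_1z\bar v)=O(|\Phi|^2),
\]
and Gronwall's lemma extends \eqref{norm} to $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eig}]
By \eqref{b} and \eqref{Z}, the function $\Delta=(Z+K)\sinh r_1\sinh r_2$ is holomorphic, and
\begin{equation}\label{Delta}
\Delta=\Delta_0+o(1),\qquad \Delta_0(\lambda)=b\cosh(\lambda/c_1)\sinh(\lambda/c_2).
\end{equation}
Under \eqref{A1}, the functions $\sinh r_1$ and $\sinh r_2$ have no common zero, so $\Delta\ne0$ on $\sigma(L_0)$. By Lemma \ref{reslem} and Proposition \ref{axis}, $\Lambda$ is the set of zeros of $\Delta$ in the half-strip, and these are the zeros of $Z+K$. Rouch\'e's theorem, together with \eqref{ReZ}, gives assertion 1.

The zeros of $\Delta_0$ and the eigenvalues of $L_0$ lie on $i\R$, with boundedly many in each unit interval. At any fixed positive distance from them, $R(\lambda)$ is bounded for large $\Im\lambda$, by \eqref{mu}, \eqref{res}, \eqref{norm} and \eqref{Delta}. This gives assertion 4.

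Since $\arg K\to(\alpha-1)\pi/2$, we have $\Re K\asymp|K|\asymp|\lambda|^{\alpha-1}$. Therefore \eqref{ReZ} yields
\begin{equation}\label{real}
-\Re\lambda=\frac{\Re K(\lambda)}{\|\Phi(\lambda)\|^2}\asymp\frac{|\lambda|^{\alpha-1}}{M_1+M_2},\qquad\lambda\in\Lambda.
\end{equation}
It remains to prove assertions 2 and 3. As all $\sigma_n$ are positive, only large indices matter. We distinguish two cases.

\medskip\noindent\textbf{Case 1.} $\xi=1$. By \eqref{Delta}, the zeros are $\lambda_k=i\pi c_1k/2+o(1)$, and $|\Delta'(\lambda_k)|\asymp1$. At $\lambda_k$, we have
\begin{equation}\label{balance}
b_1\coth r_1+b_2\coth r_2=-K=o(1).
\end{equation}
Since $1+|\coth r|\asymp|\sinh r|^{-1}$ when $\Re r$ is bounded, it follows that $|\sinh r_1|\asymp|\sinh r_2|$. Hence
\[
|(Z+K)'|=\frac{|\Delta'|}{|\sinh r_1\sinh r_2|}\asymp M_1+M_2,
\]
which is assertion 2.

Next, \eqref{f} gives
$f_2(n)-f_1(m)=n-m-\sqrt\beta+\frac\beta8\big(\frac1n-\frac1m\big)+O(m^{-3}+n^{-3})$, so
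\begin{equation}\label{gequal}
g_n\asymp1\quad\text{if }\sqrt\beta\notin\N,\qquad g_n\asymp(1+n)^{-2}\quad\text{if }\sqrt\beta\in\N.
\end{equation}
We have $r_{1,2}(\lambda_k)=i\pi(k\mp\sqrt\beta)/2+o(1)$. Unless $k+\sqrt\beta$ is an even integer, this implies $M_1+M_2\asymp1$, and $-\Re\lambda_k\asymp k^{\alpha-1}$ by \eqref{real}.

Suppose now that $k+\sqrt\beta=2n$, and let $m=n-\sqrt\beta$. The numbers $\delta_1=\lambda_k-i\nu_{1,m}$ and $\delta_2=\lambda_k-i\nu_{2,n}$ tend to zero, and $b_j\coth r_j\sim bc_1/(2\delta_j)$. By \eqref{balance}, $\delta_1/\delta_2\to-1$. Thus $2|\delta_j|\sim|\delta_1-\delta_2|=\pi c_2g_n$, and \eqref{real} gives $-\Re\lambda_k\asymp\sigma_n$. Together with \eqref{gequal}, these estimates prove assertion 3.

\medskip\noindent\textbf{Case 2.} $\xi\ne1$. We write
\begin{equation}\label{split}
\Delta=F\sinh r_2+b_2\cosh r_2\sinh r_1,\qquad F=b_1\cosh r_1+K\sinh r_1.
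\end{equation}
Since $F=b\cosh(\lambda/c_1)+K\sinh(\lambda/c_1)+O(\lambda^{-1})$ and $\lambda^{-1}=o(K)$, the zeros of $F$ are simple and have the form
\[
\zeta_m=i\pi c_1\big(m+\tfrac12\big)-\frac{c_1}bK(\zeta_m)(1+o(1)).
\]
Moreover $|F(\lambda)|\asymp\dist(\lambda,\{\zeta_m\})$. We have $-\Re\zeta_m\asymp m^{\alpha-1}$, whereas the zeros of $\sinh r_2$ are imaginary. Therefore
\[
|F\sinh r_2|\gtrsim|\lambda|^{\alpha-1}\dist\big(\lambda,\{\zeta_m\}\cup\{i\nu_{2,n}\}\big).
\]
The term $b_2\cosh r_2\sinh r_1$ in \eqref{split} is $O(\lambda^{-2})$. Around each zero $\zeta$ of $F\sinh r_2$, draw the disc of radius $C_1|\zeta|^{-1-\alpha}$, with $C_1$ a large constant. These discs are disjoint for large $|\zeta|$, because $-1-\alpha<\alpha-1$. By Rouch\'e's theorem, $\Delta$ has exactly one zero in each disc and none outside them. We denote by $\lambda_{1,m}$ the zero near $\zeta_m$, and by $\lambda_{2,n}$ the zero near $i\nu_{2,n}$.

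At $\lambda_{1,m}$, we have $M_1\asymp1$ and $|\sinh r_2|\gtrsim|\Re\lambda_{1,m}|\asymp m^{\alpha-1}$. Hence $M_2\lesssim m^{-2\alpha}M_1$. At $\lambda_{2,n}$, we have $|F|\gtrsim n^{\alpha-1}$ and $|\cosh r_2|\to1$, so \eqref{split} gives
\begin{equation}\label{ratio}
|\sinh r_2|\asymp\frac{|\sinh r_1|}{n^2|F|}\lesssim n^{-1-\alpha}|\sinh r_1|.
\end{equation}
Hence $M_1\lesssim n^{-2\alpha}M_2$. Since $b_j$ is holomorphic at infinity, $b_j'=O(b_j/\lambda)$, and
\[
(Z+K)'=-\sum_{j=1}^2\frac{b_jr_j'}{\sinh^2r_j}+o(M_1+M_2).
\]
At each zero, one term of this sum dominates the other. This proves assertion 2.

For the first family, $-\Re\lambda_{1,m}\asymp m^{\alpha-1}\gtrsim\sigma_m$. For the second, \eqref{sinh} and \eqref{ratio} show that $|\lambda_{2,n}-i\nu_{2,n}|$ is negligible compared with $\dist(\lambda_{2,n},\{i\nu_{1,m}\})$. Hence $|\sinh r_1(\lambda_{2,n})|\asymp g_n$. From \eqref{real} and \eqref{ratio}, we obtain
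\begin{equation}\label{second}
-\Re\lambda_{2,n}\asymp\frac{\sigma_n}{|F(\lambda_{2,n})|^2}\gtrsim\sigma_n.
\end{equation}
This proves the first half of assertion 3. For the second half, note that
\[
F(\lambda_{2,n})=b\cos(\pi n/\xi)+o(1),\qquad|\sinh r_1(\lambda_{2,n})|=|\sin(\pi n/\xi)|+o(1).
\]
If $|\cos(\pi n/\xi)|\ge\frac12$, then $-\Re\lambda_{2,n}\asymp\sigma_n$ by \eqref{second}. Otherwise $g_n\asymp1$ and $|\cos(2\pi n/\xi)|\ge\frac12$, so that
$-\Re\lambda_{2,2n}\asymp\sigma_{2n}\lesssim n^{\alpha-3}\asymp\sigma_n$.
\end{proof}

\subsection{Two-sided energy estimate}\label{S24}
With $\sigma_n$ given by \eqref{g}, let
\[
\G(t)=\sup_{n\in\N}\frac{e^{-t\sigma_n}}{(1+n)^2},\qquad
\G_\eta(t)=\begin{cases}\G(t),&\eta>0,\\ \G(t)+(1+t)^{\alpha-2},&\eta=0.\end{cases}
\]
The main result of the paper is the following.

\begin{thm}\label{main}
Let $\rho_1,\rho_2,k_1,k_2,\gamma>0$, $0<\alpha<1$ and $\eta\ge0$ be arbitrary. There is $C\ge1$ such that
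\[
C^{-1}\G_\eta(Ct)\le\E(t)\le C\,\G_\eta(t/C),\qquad t\ge0.
\]
If $\eta>0$, this remains true when $\D$ is replaced by $D(\A)$ in the definition of $\E$.
\end{thm}

Recall that a family $(e_k)$ is a Bessel sequence if $\|\sum d_ke_k\|^2\lesssim\sum|d_k|^2$ for all finite sums. Equivalently, $\sum|\langle G,e_k\rangle|^2\lesssim\|G\|^2$ for all $G$.

\begin{lem}\label{bessel}
Assume \eqref{A1}. The families $\phi_\lambda/\|\Phi(\lambda)\|$ and $\psi_\lambda/\|\Phi(\lambda)\|$, indexed by $\lambda\in\Lambda\cup\overline\Lambda$, are Bessel sequences in $\mathcal H$.
\end{lem}

\begin{proof}
By conjugation and sign changes, it suffices to treat $\phi_\lambda$ for $\lambda\in\Lambda$, one component at a time. The last component is a Bessel sequence because $\sum_\Lambda\|\mu_\lambda\|^2\lesssim\sum_\Lambda|\lambda|^{\alpha-2}<\infty$.

For the others, Lemma \ref{Phi} reduces the claim to the families $(e^{\pm r_j(\lambda)x})_{\lambda\in\Lambda}$ in $L^2(0,1)$. In each family, the exponents have bounded real parts, and boundedly many imaginary parts lie in each unit interval. Choose $\chi\in C_c^\infty(\R)$ with $\chi\ge\mathbf 1_{[0,1]}$. For two exponents $r,\tilde r$, integrating by parts twice gives
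\[
\Big|\int_\R\chi\,e^{rx}\,\overline{e^{\tilde rx}}\,dx\Big|\lesssim(1+|\Im(r-\tilde r)|)^{-2}.
\]
Schur's test completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{A1} fails, then $\E\asymp1\asymp\G_\eta$ by Proposition \ref{axis}. Assume \eqref{A1}, and put
\[
\mathcal S(t)=\sup_{\lambda\in\Lambda}|\lambda|^{-1}e^{t\Re\lambda}.
\]
By assertion 3 of Proposition \ref{eig}, $C^{-1}\G(Ct)\le\mathcal S(t)^2\le C\G(t/C)$. It therefore suffices to prove that
\begin{equation}\label{goal}
\E(t)\asymp\mathcal S(t)^2\quad\text{if }\eta>0,\qquad\E(t)\asymp\mathcal S(t)^2+(1+t)^{\alpha-2}\quad\text{if }\eta=0.
\end{equation}
We proceed in three steps.

\medskip\noindent\textbf{Step 1. Lower bound by the eigenvalues.} Let $\lambda\in\Lambda\cup\overline\Lambda$ and $U\in D(\A)$. Taking residues at $w=\lambda$ in $R(w)\A U=wR(w)U-U$, we get from \eqref{res} that
\begin{equation}\label{adj}
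\langle\A U,\psi_\lambda\rangle=\lambda\langle U,\psi_\lambda\rangle.
\end{equation}
Hence $\langle e^{t\A}U,\psi_\lambda\rangle=e^{\lambda t}\langle U,\psi_\lambda\rangle$. Fix a nonzero function $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$. For $\lambda\in\Lambda$, take $U_0=(\chi\Phi(-\bar\lambda),0)\in\D$. By \eqref{mu} and \eqref{norm},
\[
\|U_0\|_{D(\A)}\lesssim|\lambda|\,\|\Phi(\lambda)\|,\qquad\langle U_0,\psi_\lambda\rangle\asymp\|\Phi(\lambda)\|^2,\qquad\|\psi_\lambda\|\asymp\|\Phi(\lambda)\|.
\]
It follows that $\E(t)\gtrsim\mathcal S(t)^2$ for all $t\ge0$. Since $\E$ is bounded, only large $t$ need be considered from now on.

\medskip\noindent\textbf{Step 2. Expansion of the solution.} Let $\delta>0$ be small. If $\eta>0$, let $\mathcal C$ be the line $\Re\lambda=-\delta$. If $\eta=0$, replace the part $|\Im\lambda|\le\delta$ of this line by the broken line $\mathcal C_0$ joining $-\delta-i\delta$, $0$ and $-\delta+i\delta$. In the latter case $Z+K=\gamma\lambda^{\alpha-1}+O(\lambda)$ does not vanish near the origin. For $U_0=(X_0,0)$, formulas \eqref{mu} and \eqref{res} then give
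\begin{equation}\label{low}
R(\lambda)U_0=\gamma^{-1}\langle X_0,\Phi_0\rangle\,(0,\lambda^{1-\alpha}\mu_\lambda)+O(\|X_0\|)=O\big(|\lambda|^{-\alpha/2}\|X_0\|\big)
\end{equation}
for small $\lambda\neq0$ with $|\arg\lambda|\le3\pi/4$.

By Proposition \ref{axis} and compactness, we can choose $\delta$ so that the only spectral points on $\mathcal C$ or to its right are points of $\Lambda\cup\overline\Lambda$ and, if $\eta=0$, the origin. We also require $\mathcal C\cap\Lambda=\emptyset$. Let $\Lambda'$ be the set of points of $\Lambda\cup\overline\Lambda$ to the right of $\mathcal C$.

Let $U_0\in D(\A)$, with $U_0\in\D$ if $\eta=0$. The complex inversion formula \cite[Corollary III.5.15]{EN} states that, for $t>0$,
\[
e^{t\A}U_0=\lim_{s\to\infty}\frac1{2\pi i}\int_{1-is}^{1+is}e^{\lambda t}R(\lambda)U_0\,d\lambda.
\]
We take $s=s_k$ from Proposition \ref{eig} and move the path to $\mathcal C$. The horizontal segments contribute $O(1/s_k)$, because
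\begin{equation}\label{RA}
R(\lambda)U_0=\lambda^{-1}\big(U_0+R(\lambda)\A U_0\big).
\end{equation}
When $\eta=0$, the path may pass through the origin by \eqref{low}. Using \eqref{res} and \eqref{adj}, we obtain
\begin{equation}\label{exp}
e^{t\A}U_0=\sum_{\lambda\in\Lambda'}\frac{e^{\lambda t}}\lambda\,\frac{\langle\A U_0,\psi_\lambda\rangle}{(Z+K)'(\lambda)}\,\phi_\lambda+\frac1{2\pi i}\int_{\mathcal C}e^{\lambda t}R(\lambda)U_0\,d\lambda.
\end{equation}
By Lemma \ref{bessel} and assertion 2 of Proposition \ref{eig}, the series converges and its norm is $\lesssim\mathcal S(t)\|\A U_0\|$.

On the vertical part of $\mathcal C$, we insert \eqref{RA}. The integral of $e^{\lambda t}/\lambda$ is $O(e^{-\delta t})$ for $t\ge1$, by integration by parts. Since $R$ is bounded on this part, the resolvent identity gives
\[
\|R(-\delta+is)\A U_0\|\lesssim\|R(1+is)\A U_0\|.
\]
By Plancherel's theorem, the right side has norm $O(\|\A U_0\|)$ in $L^2(ds)$. The Cauchy--Schwarz inequality then shows that the vertical part contributes $O(e^{-\delta t}\|U_0\|_{D(\A)})$ to \eqref{exp}. As $\Lambda'\ne\emptyset$, we have $e^{-\delta t}\lesssim\mathcal S(t)$. This proves \eqref{goal} for $\eta>0$, with data in $\D$ or in $D(\A)$.

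\medskip\noindent\textbf{Step 3. The origin when $\eta=0$.} Let $I(t)$ be the contribution of $\mathcal C_0$ to \eqref{exp}. We have shown that
\begin{equation}\label{I}
\|e^{t\A}U_0-I(t)\|\lesssim\mathcal S(t)\|U_0\|_{D(\A)}.
\end{equation}
The bounded remainder in \eqref{low} contributes $O(\|X_0\|/t)$ to $I(t)$. In the main term, we put $w=t\lambda$ and rescale $\theta$ by $\sqrt t$. This gives
\[
\|I(t)\|=\gamma^{-1}|\langle X_0,\Phi_0\rangle|\,\|W_t\|_{L^2(\R)}\,t^{\frac\alpha2-1}+O(\|X_0\|/t),\qquad
W_t(\theta)=\frac{\mu(\theta)}{2\pi i}\int_{t\mathcal C_0}\frac{e^ww^{1-\alpha}}{w+\theta^2}\,dw.
\]
By \eqref{mu}, $W_t$ converges in $L^2(\R)$ to the function $W$ defined by the same integral over the full rays $\arg w=\pm3\pi/4$. By Hankel's formula, $W(\theta)/\mu(\theta)\to1/\Gamma(\alpha)$ as $\theta\to0$, so $W\ne0$.

The upper bound in \eqref{goal} now follows from \eqref{I}. For the lower bound, fix $U_0\in\D$ with $\langle X_0,\Phi_0\rangle\ne0$. For large $t$, estimate \eqref{I} and Step 1 give
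\[
t^{\frac\alpha2-1}\lesssim\|I(t)\|\lesssim\E(t)^{1/2}+\mathcal S(t)\lesssim\E(t)^{1/2}.\qedhere
\]
\end{proof}

\section{Optimal decay rates}\label{S3}
In this section, all estimates in $t$ refer to $t\to\infty$.

\subsection{Decay rates when the wave speeds are equal}

\begin{thm}\label{equal}
Assume $\xi=1$ and \eqref{A1}.

\noindent\textbf{Case 1.} If $\sqrt\beta\notin\N$, then $\E(t)\asymp t^{-2/(1-\alpha)}$ for $\eta>0$, and $\E(t)\asymp t^{-(2-\alpha)}$ for $\eta=0$.

\noindent\textbf{Case 2.} If $\sqrt\beta\in\N$, then $\E(t)\asymp t^{-2/(5-\alpha)}$ for all $\eta\ge0$.
\end{thm}

For $\eta>0$, the upper bounds and the optimality of the exponents are due to \cite[Theorem 2.18]{ACGW}.

\begin{proof}
By \eqref{gequal}, $\sigma_n\asymp(1+n)^{-\ell}$, with $\ell=1-\alpha$ in Case 1 and $\ell=5-\alpha$ in Case 2. Hence $\G(t)\asymp t^{-2/\ell}$. Since $\frac2{5-\alpha}<2-\alpha<\frac2{1-\alpha}$, Theorem \ref{main} gives the result.
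\end{proof}

\subsection{Decay rates when the wave speeds are different}
From now on $\xi\ne1$, $\eta\ge0$ is arbitrary, and
\[
N_*=\beta\,\frac{\xi^2+1}{\xi^2-1}.
\]

\begin{thm}\label{crit}
For every $\xi\ne1$, we have $\limsup_{t\to\infty}t^{2/(5-\alpha)}\E(t)>0$. This upper limit is finite if and only if \eqref{A1} holds and
\begin{equation}\label{dio}
\liminf_{m,n\to\infty}|n^2-\xi^2m^2-N_*|>0.
\end{equation}
\end{thm}

Let $\xi$ be a quadratic irrational with conjugate $\xi'$. We call $\xi$ \emph{resonant}, for the given $\beta$, if the equation
\begin{equation}\label{pell}
(n-\xi m)(n-\xi'm)=\frac{\xi-\xi'}{2\xi}\,N_*
\end{equation}
has a solution in integers. When $\xi^2$ is rational, this is the Pell equation $n^2-\xi^2m^2=N_*$.

\begin{thm}\label{quad}
Assume \eqref{A1}, and let $\xi\ne1$ be rational or a quadratic irrational.

\noindent\textbf{Case 1.} If $\xi$ is rational or not resonant, then $\E(t)\asymp t^{-2/(5-\alpha)}$.

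\noindent\textbf{Case 2.} If $\xi$ is resonant and $\xi\ne\sqrt2\pm1$, then $\E(t)\asymp t^{-2/(9-\alpha)}$.

\noindent\textbf{Case 3.} If $\xi$ is resonant and $\xi=\sqrt2\pm1$, then $\E(t)\asymp t^{-2/(13-\alpha)}$.
\end{thm}

Since $\sigma_n\lesssim(1+n)^{\alpha-3}$, we have $\G(t)\gtrsim t^{-2/(3-\alpha)}\ge t^{\alpha-2}$. Thus Theorem \ref{main} holds with $\G$ in place of $\G_\eta$. It also shows that
\begin{equation}\label{lower}
\E(t)\gtrsim(1+n)^{-2}\qquad\text{whenever }t\sigma_n\le1.
\end{equation}
The two theorems rest on the following lemmas.

\begin{lem}\label{power}
Assume \eqref{A1}. Let $\kappa\ge0$ and $\ell=3-\alpha+2\kappa$.
\begin{enumerate}
\item[1.] $\E(t)=O(t^{-2/\ell})$ if and only if $\liminf n^\kappa g_n>0$.
\item[2.] If $g_{n_k}\lesssim n_k^{-\kappa}$ along an increasing sequence $n_k\to\infty$, then $\limsup t^{2/\ell}\E(t)>0$. If in addition $n_{k+1}/n_k$ is bounded, then $\E(t)\gtrsim t^{-2/\ell}$.
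\end{enumerate}
\end{lem}

\begin{proof}
Exchanging the two suprema gives
$\sup_{t>0}t^{2/\ell}\G(t)=C_\ell\big(\inf_n(1+n)^\kappa g_n\big)^{-4/\ell}$,
which proves assertion 1. In assertion 2 we have $\sigma_{n_k}\le C_2n_k^{-\ell}$. By \eqref{lower}, $\E(t)\gtrsim n_k^{-2}$ for all $t\le n_k^\ell/C_2$, and both conclusions follow.
\end{proof}

By \eqref{f},
\begin{equation}\label{first}
f_2(n)-f_1(m)=n-\xi m+O(m^{-1}+n^{-1}).
\end{equation}
Thus, in computing $g_n$, only pairs with $n-\xi m$ bounded are relevant. We write
\[
w=n-\xi m,\qquad N=n^2-\xi^2m^2.
\]

\begin{lem}\label{size}
For large $m,n$ with $w$ bounded, $|f_2(n)-f_1(m)|\asymp n^{-3}|P(m,n)|$. Moreover,
\begin{equation}\label{PN}
P(m,n)=(N-N_*)\big((\xi^4-1)m^2+\xi^2N+N_*\big)+N_*^2.
\end{equation}
\end{lem}

\begin{proof}
We have $f_1(n)\sim\xi^2m$, $f_2(n)\sim f_1(m)\sim\xi m$ and $f_2(m)\sim m$. Hence three factors on the left of \eqref{resultant} have modulus $\asymp n^2$, and the fourth has modulus $\asymp n|f_2(n)-f_1(m)|$. The right side has modulus $\asymp n^4|P|$. Identity \eqref{PN} follows by substituting $n^2=N+\xi^2m^2$ and $\beta(1+\xi^2)=(\xi^2-1)N_*$ in the definition of $P$.
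\end{proof}

For such pairs $N=O(m)$, so the lemma gives
\begin{equation}\label{nN}
n\,|f_2(n)-f_1(m)|\asymp|N-N_*+O(n^{-2})|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}]
By Proposition \ref{axis}, we may assume \eqref{A1}. Dirichlet's theorem gives infinitely many pairs with $|w|\le1/m$, and for them $g_n\lesssim1/n$ by \eqref{first}. By \eqref{nN}, condition \eqref{dio} is equivalent to $\liminf ng_n>0$. Both claims now follow from Lemma \ref{power} with $\kappa=1$.
\end{proof}

If $\xi$ is rational or badly approximable, the pairs in this proof can be chosen with bounded ratios: take multiples of one pair, or the convergents of $\xi$. Therefore
\begin{equation}\label{bad}
\E(t)\gtrsim t^{-2/(5-\alpha)}\qquad\text{if $\xi\neq1$ is rational or badly approximable.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{quad}]
We divide the argument into three steps.

\medskip\noindent\textbf{Step 1. The non-resonant pairs.} Let $\xi=n_1/m_1$ be rational. Then $N$ takes values in a discrete set. The equation $N=N_*$ reads $(m_1n-n_1m)(m_1n+n_1m)=m_1^2N_*\ne0$ and has finitely many solutions. So \eqref{dio} holds.

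Let $\xi$ be a quadratic irrational. The form $Q=(n-\xi m)(n-\xi'm)$ has rational coefficients, so its values lie in a discrete set. With $\vartheta=2\xi/(\xi-\xi')$, we have
\begin{equation}\label{NQ}
N=2\xi mw+w^2=\vartheta Q+(1-\vartheta)w^2,
\end{equation}
and \eqref{pell} reads $\vartheta Q=N_*$. If $N\to N_*$ along a sequence of pairs tending to infinity, then $w=N/(n+\xi m)\to0$, and so $\vartheta Q=N_*$ eventually. By \eqref{nN}, all large pairs that do not solve \eqref{pell} therefore satisfy $|f_2(n)-f_1(m)|\gtrsim1/n$. Quadratic irrationals are badly approximable, so Theorem \ref{crit} and \eqref{bad} give Case 1.

\medskip\noindent\textbf{Step 2. The resonant pairs.} Consider large solutions of \eqref{pell} with $w$ bounded. Then $|w|\asymp1/m$. By \eqref{NQ}, we have $N-N_*=(1-\vartheta)w^2$ and $2\xi mw=N_*-\vartheta w^2$. Set
\[
\varrho=\frac{(1-\vartheta)(\xi^4-1)}{4\xi^2}=-\frac{(\xi+\xi')(\xi^2-\xi^{-2})}{4(\xi-\xi')}.
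\]
Inserting these relations in \eqref{PN}, we get
\[
P=(1+\varrho)N_*^2+\big((1-\vartheta)(\xi^2+1)-2\varrho\vartheta\big)N_*w^2+O(w^4).
\]
If $\varrho\ne-1$, then $|P|\asymp1$. If $\varrho=-1$, the coefficient of $N_*w^2$ equals
\[
2+(1-\vartheta)(\xi^2-1)=2-\frac{4\xi^2}{\xi^2+1},
\]
so $P=-2\beta w^2+O(w^4)$ and $|P|\asymp n^{-2}$. By Lemma \ref{size}, $|f_2(n)-f_1(m)|\asymp n^{-\kappa}$, where $\kappa=3$ if $\varrho\ne-1$ and $\kappa=5$ if $\varrho=-1$.

One solution of \eqref{pell} produces a sequence of such pairs with geometric growth. Indeed, the module $\mathbb Z+\xi\mathbb Z$ is preserved by some unit $\epsilon\in(0,1)$ of norm one in $\mathbb Q(\xi)$. If $w_0=n_0-\xi m_0$ comes from a solution, then so does $\pm\epsilon^kw_0=n_k-\xi m_k$. Here $(\xi-\xi')m_k=\pm(\epsilon^{-k}w_0'-\epsilon^kw_0)$. With the right sign, $m_k$ and $n_k$ are eventually positive and $\asymp\epsilon^{-k}$. Step 1 and Lemma \ref{power} now give $\E(t)\asymp t^{-2/(3-\alpha+2\kappa)}$.

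\medskip\noindent\textbf{Step 3. The equation $\varrho=-1$.} This equation reads
\begin{equation}\label{silver}
(\xi+\xi')(\xi^2-\xi^{-2})=4(\xi-\xi'),
\end{equation}
and it forces $\xi+\xi'\ne0$. Adding its conjugate, we get $(\xi^2+\xi'^2)\big(1-(\xi\xi')^{-2}\big)=0$, so $\xi'=\pm1/\xi$. If $\xi'=1/\xi$, then \eqref{silver} gives $(\xi+1/\xi)^2=4$, which is excluded. If $\xi'=-1/\xi$, it gives $(\xi-1/\xi)^2=4$, that is, $\xi=\sqrt2\pm1$. Conversely, these two numbers satisfy \eqref{silver}.
\end{proof}

\begin{cor}
If $\rho_1,\rho_2,k_1,k_2$ are rational and the wave speeds are different, then $\E(t)\asymp t^{-2/(5-\alpha)}$, with no further assumption.
\end{cor}

\begin{proof}
Here $\xi^2$ is rational, while $\beta$ and $N_*$ are irrational because $\pi^2$ is. Hence \eqref{A1} holds, and we are in Case 1 of Theorem \ref{quad}.
\end{proof}

\begin{rk}\label{examples}
Cases 2 and 3 do occur. For $\xi=\sqrt2$ and $\beta=\frac13$, equation \eqref{pell} is $n^2-2m^2=1$. Moreover $P=(N-1)(3m^2+2N+1)+1$. Its vanishing would require $N\in\{0,2\}$, which is impossible for $(m,n)\ne(0,0)$. So \eqref{A1} holds, and $\E(t)\asymp t^{-2/(9-\alpha)}$.

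For $\xi=1+\sqrt2$ and $\beta=\xi/2$, equation \eqref{pell} is $n^2-2mn-m^2=1$, with the solution $(m,n)=(2,5)$. Moreover $\xi^{-2}P=m^4-6m^2n^2+n^4-\sqrt2(m^2+n^2)$ is irrational for $(m,n)\neq(0,0)$. So \eqref{A1} holds, and $\E(t)\asymp t^{-2/(13-\alpha)}$.
\end{rk}

\subsection{Decay rates for a generic ratio of the wave speeds}
We now fix $\alpha$ and $\beta$ and let $\xi$ vary in $(0,\infty)\setminus\{1\}$. A statement about $\xi$ applies to all coefficients with these values of $\alpha,\beta,\xi$. Only countably many $\xi$ violate \eqref{A1}, because $P(m,n)$ is a polynomial in $\xi^2$ that equals $-(m^2+n^2)^2$ at $\xi^2=-1$. We discard them. The decay exponent is
\[
\tau(\xi)=\sup\{\tau\ge0:\ \E(t)=O(t^{-\tau})\}.
\]

\begin{thm}\label{metric}
Let $0<\alpha<1$ and $\beta>0$.
\begin{enumerate}
\item[1.] Let $\varphi:[1,\infty)\to[1,\infty)$ be nondecreasing. For almost every $\xi$,
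\[
\limsup_{t\to\infty}\Big(\frac t{\varphi(t)^2}\Big)^{\frac2{5-\alpha}}\E(t)=
\begin{cases}0,&\text{if }\displaystyle\int_1^\infty\frac{dt}{t\varphi(t)}<\infty,\\[8pt] \infty,&\text{otherwise}.\end{cases}
\]
\item[2.] The set of $\xi$ for which $\E(t)\asymp t^{-2/(5-\alpha)}$ has Lebesgue measure zero and Hausdorff dimension one.
\item[3.] For $0\le\tau\le\frac2{5-\alpha}$, the set $\{\xi:\tau(\xi)=\tau\}$ has Hausdorff dimension $\dfrac{4\tau}{2-(1-\alpha)\tau}$.
\item[4.] Let $\varepsilon(t)>0$ tend to zero. For a residual set of $\xi$, we have $\E(t)\to0$ but $\E(t)\ne O(\varepsilon(t))$.
\end{enumerate}
\end{thm}

It is convenient to use the parameter $x=1/\xi$. Let $I\subset(0,\infty)\setminus\{1\}$ be a compact interval, and let $I'$ be a slightly larger one containing $I$ in its interior. By \eqref{f}, the function $x\,(f_2(n)-f_1(m))$ differs from $nx-m$ by $O(m^{-1}+n^{-1})$ in the $C^1$ norm near $I'$. For $n\ge n_0$ and $m/n\in I'$, it therefore has a unique zero $x_{m,n}$ near $I'$, and
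\begin{equation}\label{points}
\Big|x_{m,n}-\frac mn\Big|\le\frac{C_0}{n^2},\qquad g_n\asymp n\min_m|x-x_{m,n}|\quad\text{uniformly for }x\in I.
\end{equation}
For each $n$ there are $O(n)$ points $x_{m,n}$. The next lemma is Khintchine's theorem for these points. Its proof is the classical argument for regular or ubiquitous systems; see \cite{BDV}.

\begin{lem}\label{khin}
Let $\varphi$ be as in Theorem \ref{metric}. For almost every $\xi$, $\liminf n\varphi(n)g_n$ equals $\infty$ if $\int_1^\infty\frac{dt}{t\varphi(t)}$ converges, and $0$ otherwise.
\end{lem}

\begin{proof}
For each $j\ge1$, the set of $x\in I$ with $n\varphi(n)g_n\le j$ has measure $O(j/(n\varphi(n)))$ by \eqref{points}. The Borel--Cantelli lemma settles the convergent case.

In the divergent case, put $\epsilon_k=1/\varphi(2^k)$, so that $\sum\epsilon_k=\infty$. Let $J\subset I$ be a closed interval; the constants below do not depend on $J$. For large $k$, the interval $J$ contains $\asymp|J|4^k$ reduced fractions $m/n$ with $2^{k-1}<n\le2^k$, and they are $4^{-k}$-separated. By \eqref{points}, an interval of length $4^{-k}$ contains boundedly many of the corresponding points $x_{m,n}$. We can thus select $\asymp|J|4^k$ of these points that are $4^{-k}$-separated. Let $O_k$ be the union of the intervals of length $\epsilon_k4^{-k}$ centered at them. Then $|O_k|\asymp|J|\epsilon_k$, and for $k<l$,
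\[
|O_k\cap O_l|\lesssim|J|4^k\,(\epsilon_k4^{l-k}+1)\,\epsilon_l4^{-l}=|J|\,(\epsilon_k\epsilon_l+4^{k-l}\epsilon_l).
\]
Since $\sum|O_k|=\infty$, the Kochen--Stone inequality \cite{KS} gives
\[
|\limsup O_k|\ge\limsup_{j\to\infty}\frac{\big(\sum_{k\le j}|O_k|\big)^2}{\sum_{k,l\le j}|O_k\cap O_l|}\gtrsim|J|.
\]
Hence the set of $x$ for which $|x-x_{m,n}|\le1/(n^2\varphi(n))$ infinitely often fills a fixed proportion of every $J$. By Lebesgue's density theorem, it has full measure in $I$. Applying this to $j\varphi$ for every $j\ge1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
We prove the four assertions in turn.

\medskip\noindent\textbf{Step 1. The integral test.} Put $\ell=5-\alpha$. Suppose that the integral converges. Then $\varphi(t)\to\infty$, and by Lemma \ref{khin},
\[
\varphi(t)\min_{n\le t}(1+n)g_n\to\infty\qquad\text{for almost every }\xi.
\]
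Since $e^{-s}\lesssim s^{-2/\ell}$ for $s>0$, we have
\[
(1+n)^{-2}e^{-t\sigma_n/C}\lesssim\big(t\,(1+n)^2g_n^2\big)^{-2/\ell}.
\]
Thus the terms of $\G(t/C)$ with $n\le t$ are uniformly $o\big((\varphi(t)^2/t)^{2/\ell}\big)$. The other terms are at most $t^{-2}$. So the upper limit is zero.

Suppose that the integral diverges. It then diverges for $t\mapsto\varphi(t^7)$ as well. By Lemma \ref{khin}, for almost every $\xi$ we have $\liminf n\varphi(n^7)g_n=0$, and $g_n\ge n^{-2}$ for large $n$. The times $t_n=1/\sigma_n\asymp n^\ell(ng_n)^{-2}$ tend to infinity, and $t_n\le n^7$ for large $n$. By \eqref{lower},
\[
\big(t_n/\varphi(t_n)^2\big)^{2/\ell}\E(t_n)\gtrsim\big(n\varphi(n^7)g_n\big)^{-4/\ell},
\]
which is unbounded.

\medskip\noindent\textbf{Step 2. The ratios with the best rate.} The set is null by Step 1 with $\varphi=1$. The statement on its dimension is analogous to a theorem of Kleinbock and Weiss \cite{KW} on values of binary quadratic forms. We prove it by a direct construction.

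Let $B$ be a large even integer. For a reduced fraction $m/n\in I'$, let $\Omega(m/n)$ be the union of the following intervals: the one with center $m/n$ and radius $(C_0+1)B^{-4/3}n^{-2}$, and those with center $x_{jm,jn}$ and radius $B^{-2}n^{-2}$, for $1\le j\le B^{2/3}$ and $jn\ge n_0$.

Suppose that $x\in I$ lies outside all these sets. Then $x$, and hence $\xi$, is badly approximable. Moreover $|x-x_{jm,jn}|\ge B^{-2}(jn)^{-2}$ whenever $jn\ge n_0$; for $j>B^{2/3}$ this follows from the first estimate in \eqref{points}. Thus $\liminf ng_n>0$, and $\E(t)\asymp t^{-2/(5-\alpha)}$ by Lemma \ref{power} and \eqref{bad}.

We start from an interval of length $B^{-1}$ in $I$. At stage $k\ge1$, we split each remaining interval $J$, of length $B^{-k}$, into $B$ equal closed intervals. We discard those that meet some $\Omega(m/n)$ with $B^{k-1}\le n^2<B^k$. Each such set meets $O(B^{2/3})$ of them. If it meets $J$, then $m/n$ is within $O(n^{-2})$ of the center of $J$. Since distinct fractions with comparable denominators are $\gtrsim n^{-2}$ apart, this allows $O(1)$ fractions in each dyadic range of $n$, and $O(\log B)$ in all.

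We therefore discard $O(B^{2/3}\log B)$ subintervals of $J$, and for large $B$ we can keep $B/2$ of them. By the mass distribution principle, the resulting Cantor set has dimension at least $\log(B/2)/\log B$. This tends to $1$ as $B\to\infty$.

\medskip\noindent\textbf{Step 3. The ratios with a given exponent.} Let $\kappa(x)=\limsup\log(1/g_n)/\log n\in[1,\infty]$. By Lemma \ref{power}, $\tau(\xi)=2/(3-\alpha+2\kappa(x))$. So we must show that $\{x\in I:\kappa(x)=\kappa\}$ has dimension $2/(1+\kappa)$. For $\kappa=1$, this set has full measure by Lemma \ref{khin}.

Let $\mathcal W_\kappa$ be the set of $x\in I$ with $|x-x_{m,n}|<n^{-1-\kappa}$ infinitely often. By \eqref{points},
\[
\{\kappa(x)>\kappa\}\subset\mathcal W_\kappa\subset\{\kappa(x)\ge\kappa\}.
\]
The natural cover gives $\dim\mathcal W_\kappa\le2/(1+\kappa)$. This yields the upper bound for every $\kappa\le\infty$.

For the lower bound, let $1<\kappa<\infty$ and $s=2/(1+\kappa)$. We use the mass transference principle of Beresnevich and Velani \cite{BV}: if $d_i\to0$ and $\limsup\,(x_i-d_i^s,x_i+d_i^s)$ has full measure in $I$, with $0<s<1$, then $I\cap\limsup\,(x_i-d_i,x_i+d_i)$ has infinite $s$-dimensional Hausdorff measure. Since $\mathcal W_1$ has full measure by Lemma \ref{khin}, the set $\mathcal W_\kappa$ has infinite $s$-dimensional measure. Its subset $\{\kappa(x)>\kappa\}$ is contained in $\bigcup_j\mathcal W_{\kappa+1/j}$, whose $s$-dimensional measure is zero. The lower bound follows.

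\medskip\noindent\textbf{Step 4. Arbitrarily slow decay.} Under \eqref{A1}, all $\sigma_n$ are positive, so $\E(t)\to0$ by Theorem \ref{main}. Choose $t_n\to\infty$ with $\varepsilon(t_n)\le n^{-3}$. For each $k$, the set $\bigcup_{n\ge k}\{x:t_ng_n^2<1\}$ is open. It is dense, because it contains the points $x_{m,n}$ with $n\ge k$. On the intersection of these sets, \eqref{lower} gives $\E(t_n)\gtrsim n^{-2}\ge n\,\varepsilon(t_n)$ for infinitely many $n$.
\end{proof}

\begin{rk}\label{gap}
Take $\varphi=1$ in Theorem \ref{metric}. By the uniform boundedness principle, for almost every $\xi$ there is a single $U_0\in\D$ whose energy is not $O(t^{-2/(5-\alpha)})$. This contradicts \cite[Theorem 2.19]{ACGW}. The gap lies in the proof of \cite[Lemma 2.25]{ACGW}. That proof produces pairs for which $m(n-\xi m)$ tends to a nonzero constant. It then identifies them with the pairs given by Khintchine's theorem, for which $m(n-\xi m)\to0$. These are different sequences, and for almost every $\xi$ both exist. Also, the first example in Remark \ref{examples} has $g_n\asymp n^{-3}$ along a sequence. Hence the lower bound of order $1/n$ for the gaps in \cite[Proposition 3.18, item 1]{ACGW} requires $\xi$ to be non-resonant.
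\end{rk}

\begin{thebibliography}{99}

\bibitem{AB} C. Aichi and A. Benaissa, \emph{Indirect boundary stabilization of weakly coupled degenerate wave equations with a single fractional damping at the degenerate boundary}, arXiv:2611.40747.

\bibitem{ACGW} M. Akil, Y. Chitour, M. Ghader and A. Wehbe, \emph{Stability and controllability results for a Timoshenko system}, arXiv:1901.03303. Published as \emph{Stability and exact controllability of a Timoshenko system with only one fractional damping on the boundary}, Asymptot. Anal. 119 (2020). Statements and numbering refer to the arXiv text.

\bibitem{AGW} M. Akil, M. Ghader and A. Wehbe, \emph{The influence of the coefficients of a system of wave equations coupled by velocities on its stabilization}, arXiv:1808.10285.

\bibitem{ASVW} S. Arora, F. L. Schwenninger, I. Vukusic and M. Waurick, \emph{A universal example for quantitative semi-uniform stability}, arXiv:2410.02357.

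\bibitem{BMNW} M. Bassam, D. Mercier, S. Nicaise and A. Wehbe, \emph{Stabilisation fronti\`ere indirecte du syst\`eme de Timoshenko}, C. R. Math. Acad. Sci. Paris 349 (2011), 379--384.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. 179 (2006), no. 846.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.

\bibitem{BT} A. Borichev and Y. Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. 347 (2010), 455--478.

\bibitem{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn and Y. Tomilov, \emph{Non-uniform stability of damped contraction semigroups}, arXiv:1911.04804.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

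\bibitem{KW} D. Kleinbock and B. Weiss, \emph{Values of binary quadratic forms at integer points and Schmidt games}, arXiv:1311.1560.

\bibitem{KS} S. Kochen and C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. 8 (1964), 248--251.

\bibitem{LR} Z. Liu and B. Rao, \emph{Frequency domain approach for the polynomial stability of a system of partially damped wave equations}, J. Math. Anal. Appl. 335 (2007), 860--881.

\bibitem{Mb} B. Mbodje, \emph{Wave energy decay under fractional derivative controls}, IMA J. Math. Control Inform. 23 (2006), 237--257.

\bibitem{MR} D. Mercier and V. R\'egnier, \emph{Decay rate of the Timoshenko system with one boundary damping}, Evol. Equ. Control Theory 8 (2019).

\bibitem{RSS} J. Rozendaal, D. Seifert and R. Stahn, \emph{Optimal rates of decay for operator semigroups on Hilbert spaces}, Adv. Math. 346 (2019), 359--388.

\bibitem{St} R. Stahn, \emph{On the decay rate for the wave equation with viscoelastic boundary damping}, arXiv:1701.01013.

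\end{thebibliography}

\end{document}
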